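\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\EP}[1]{\mathrm{EP}^{#1}}
\newcommand{\exEP}[1]{\mathord{\approx}\mathrm{EP}^{#1}}
\newcommand{\PFO}[1]{\mathrm{PFO}^{#1}}
\newcommand{\rela}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Compiling Existential-Positive Queries:\\ A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rewriting a query so that it uses few variables makes it easier to evaluate, but can make it much longer. Berkholz and Chen determined, for every signature and every number of variables, whether existential-positive sentences can be rewritten in this way at polynomial cost. Where they cannot, the cost is exponential, even if the rewritten sentence may use universal quantifiers and any fixed number of additional variables. Their proof combines the Alon--Boppana lower bound for the clique function with a construction of oriented-path gadgets. We give a short proof of the whole classification that needs neither, and that invokes no outside theorem. The hard sentences express graph colourability, and their hardness follows from one counting lemma about a random colouring. We obtain the lower bound $2^{N^{1/13}}$ in every hard case.
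\end{abstract}

\section{Introduction}

\textbf{Overview.}
This article is about the price, in formula size, of reducing the number of variables in an existential-positive query. Such a query is built from atoms by means of $\land$, $\lor$ and $\exists$; in database terms, it is a compactly written union of conjunctive queries. Berkholz and Chen~\cite{BC} showed that the price obeys a dichotomy governed by the signature and the number of variables. Our purpose is to prove their dichotomy by a simpler argument.

\medskip\noindent
\textbf{Two measures of a query.}
A sentence with a fixed number of variables can be evaluated in time polynomial in the sizes of the sentence and the database~\cite{Vardi}. This makes it attractive to replace a query by an equivalent one with fewer variables. Doing so only helps, however, if the replacement is reasonably short. The standard rewriting passes through disjunctive normal form, and may produce exponentially many disjuncts.

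Suppose that we are given sentences that have a $k$-variable existential-positive equivalent. According to the dichotomy, the blow-up is unavoidable in exactly two situations:
\begin{itemize}
\item the signature is infinite and has two symbols of positive arity; or
\item $k\geq 2$ and the signature has a symbol of arity at least two.
\end{itemize}

\subsection{Our contribution}

We prove both classification theorems of~\cite[Theorems 4.1 and 4.2]{BC} in full; they are stated in Section~\ref{sec:class}. The difficulty lies in the lower bounds, where we make three simplifications.

\emph{The hard sentence.} In place of the existence of a clique, we express that the vertices of a graph can be coloured so that any two non-adjacent vertices get different colours. The sentence just guesses the bits of the colours and compares them.

\emph{The combinatorial core.} For a colouring $c$, let $K_c$ be the graph that joins vertices of equal colour. With suitable parameters, the sentence is true of $K_c$ and, by the pigeonhole principle, false of the complement of $K_c$. So one random colouring supplies both the positive and the negative examples, and one estimate (Lemma~\ref{lem:switch}) deals with conjunctions and disjunctions alike. The resulting circuit lower bound takes about a page to prove from scratch. It replaces the theorem of Alon and Boppana~\cite{AB}, which~\cite{BC} uses as a black box.

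\emph{The binary symbol.} To handle one binary relation, \cite{BC} simulates many unary relations by oriented paths and analyses the homomorphisms between them. We instead store the input graph as forward arcs on a single directed path. Each vertex is then named by a two-variable formula, and no gadgets are needed.

The bound obtained for sentences of size $N$ is $2^{N^{1/13}}$ in both hard situations. In~\cite{BC} the exponent is $1/14$ in the first and is left unspecified in the second. That article also contains a general exponential upper bound and conditional results on compilation to arbitrary formats. These are separate from the classification, and we do not revisit them.

\subsection{Related work}

The complexity of evaluating existential-positive queries, and of minimising their number of variables, was studied by Chen~\cite{Chen} and by Bova and Chen~\cite{BovaChen}. From~\cite{BC} we keep the overall plan of guessing bits with existential quantifiers and unfolding a bounded-variable sentence into a monotone circuit. Monotone circuits had earlier been applied to ontology-based query rewriting by Gottlob et al.~\cite{GKKPSZ}. Proposition~\ref{prop:monadic} and Lemma~\ref{lem:one} are easy facts whose proofs we take from~\cite{Chen} and~\cite{BC}, respectively. Counting types, as in Lemma~\ref{lem:finite}, and naming the points of a path with two variables are folklore.

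Our circuit argument is an instance of Razborov's approximation method~\cite{Razborov}, in the two-sided form due to Berg and Ulfberg~\cite{BU} and Jukna~\cite{Jukna99}. That form is closely related to Haken's bottleneck counting~\cite{Haken}. In particular, Lemma~\ref{lem:switch} is a version of the monotone switching lemma, and measuring an edge set by the size of a spanning forest is familiar from lower bounds for clique; see~\cite[Chapter 9]{JuknaBook}.

The problem of separating colourable graphs from their complements comes from Hrube\v{s} and Pudl\'ak~\cite{HP}. They derived an exponential lower bound from Jukna's criterion, even for monotone real circuits. Je\v{r}\'abek~\cite{Jerabek} used their result as a black box to simplify a lower bound in proof complexity, and records it as $2^{\Omega(n^{1/8})}$ for $n$ vertices. We argue directly, with disjoint unions of cliques as approximators on both sides, and get $2^{\Omega(n^{1/4})}$ for Boolean circuits.

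Succinctness gaps are now also known in the presence of negation. Vinall-Smeeth~\cite{VS} separated $k+1$ from $k$ variables over particular signatures, and Uezato and Nakamura~\cite{UN} separated three-variable logic from two-variable logic and from the calculus of relations. These results do not give the classification, which covers every signature and lets the target have any fixed number of variables.

\section{Preliminaries}

\subsection{Logic and structures}

Signatures are relational and may be infinite. Symbols of arity $0$ are called \emph{propositional}, and symbols of arity $1$ \emph{unary}. Structures have non-empty universes. Atoms are equalities between variables and expressions $R(v_1,\ldots,v_r)$. A formula is \emph{positive} if it is built from atoms with $\land,\lor,\exists,\forall$, and \emph{existential-positive} if moreover $\forall$ is absent. The size $\|\phi\|$ counts the occurrences of atoms, binary connectives and quantifiers in $\phi$.

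\subsection{Fragments and compilation between logics}

We use the notation of~\cite{BC}. Among the sentences over a signature $\sigma$:
\begin{itemize}
\item $\EP{k}_\sigma$ consists of the existential-positive ones with at most $k$ distinct variables;
\item $\exEP{k}_\sigma$ consists of the existential-positive ones that have an equivalent in $\EP{k}_\sigma$;
\item $\PFO{\ell}_\sigma$ consists of the positive ones with at most $\ell$ distinct variables.
\end{itemize}
(In the second item, allowing the equivalent sentence to use symbols outside $\sigma$ would change nothing: interpret them as full relations and replace their atoms by $\exists x\,(x=x)$, reusing a variable.)

A \emph{compilation} from one class of sentences to another is a map $\gamma$ sending each sentence of the first class to an equivalent sentence of the second. Its \emph{size} is the function $N\mapsto\max\{\|\gamma(\phi)\| : \|\phi\|=N\}$.

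\begin{prop}\label{prop:monadic}
If all symbols of $\sigma$ have arity at most one, then $\exEP{1}_\sigma$ contains all existential-positive $\sigma$-sentences.
\end{prop}

\begin{proof}
Write the sentence as a disjunction of existentially quantified conjunctions of atoms. Within each disjunct, remove every equality by identifying its two variables. No remaining atom has two variables. Grouping the atoms by variable therefore turns the disjunct into a conjunction of propositional atoms and of sentences $\exists x\,(U_1(x)\land\cdots\land U_m(x))$. An empty conjunction is written as $\exists x\,(x=x)$.
\end{proof}

\subsection{Graphs and circuits}

A graph on $[n]=\{1,\ldots,n\}$ is identified with its set of edges, and $\overline G$ is the complement of $G$. Two graphs \emph{meet} if they share an edge. For a map $c$ defined on $[n]$, which we call a \emph{colouring}, put
\[
K_c=\bigl\{\{i,j\} : i\neq j,\ c(i)=c(j)\bigr\}.
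\]

A \emph{monotone circuit} is a directed acyclic graph of gates, one of which is the output. Each gate is an input gate, an $\land$-gate or an $\lor$-gate. An input gate is labelled by a pair $e$, and accepts a graph $G$ if $e\in G$. An $\land$-gate accepts if all its predecessors do, and an $\lor$-gate accepts if at least one does. Any number of predecessors is allowed, including zero, so constants are available.

\section{Upper bounds}

The \emph{type} of an element $a$ of a $\sigma$-structure is the set of symbols $R\in\sigma$ such that $R(a,\ldots,a)$ holds. In particular, it contains the true propositional symbols.

\begin{lemma}\label{lem:finite}
For finite $\sigma$, some compilation from $\exEP{1}_\sigma$ to $\EP{1}_\sigma$ has bounded size.
\end{lemma}

\begin{proof}
By induction on a formula whose only variable is $x$, its truth at an element depends only on the type of that element and on the set of types occurring in the structure. As there are finitely many types, $\EP{1}_\sigma$ has finitely many classes under logical equivalence. Choose a representative of each class, and compile to these representatives.
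\end{proof}

\begin{lemma}\label{lem:one}
If at most one symbol of $\sigma$ is non-propositional, then renaming all variables to $x$ is a size-preserving compilation from $\exEP{1}_\sigma$ to $\EP{1}_\sigma$.
\end{lemma}

\begin{proof}
Let $\phi\in\exEP{1}_\sigma$, let $\phi'$ be the renamed sentence, and let $\rela$ be a $\sigma$-structure. Types in $\rela$ differ in at most one symbol, so some element $a$ has a type that includes all the others. Let $\rela_0$ be the substructure induced on $\{a\}$.

By induction, an existential-positive formula in the single variable $x$ that holds at some element of $\rela$ holds at $a$ in $\rela_0$. Conversely, an existential-positive sentence true in the substructure $\rela_0$ is true in $\rela$. Hence $\rela$ and $\rela_0$ agree on $\EP{1}_\sigma$, and so they agree on $\phi$ and on $\phi'$. Since $\rela_0$ has one element, $\phi$ and $\phi'$ have the same value in $\rela_0$, and therefore in $\rela$.
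\end{proof}

\section{Classification theorems}\label{sec:class}

Here are the two theorems of Berkholz and Chen, with an explicit exponent. We deduce them from the upper bounds above and from Theorems~\ref{thm:infinite} and~\ref{thm:binary}, which are proved in the next section. Call a pair $(\sigma,k)$ \emph{hard} if, for every $\ell\geq k$, every compilation from $\exEP{k}_\sigma$ to $\PFO{\ell}_\sigma$ has size at least $2^{N^{1/13}}$ for all sufficiently large $N$. Since $\exEP{k}_\sigma\subseteq\exEP{k+1}_\sigma$, hardness of $(\sigma,k)$ implies hardness of $(\sigma,k+1)$.

\begin{theorem}\label{thm:main1}
If $\sigma$ is infinite and has at least two non-propositional symbols, then $(\sigma,1)$ is hard. For every other signature $\sigma$, the class $\exEP{1}_\sigma$ compiles to $\EP{1}_\sigma$ with polynomial size.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:infinite}. Lemmas~\ref{lem:finite} and~\ref{lem:one} give the second.
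\end{proof}

\begin{theorem}\label{thm:main2}
Let $k\geq2$. If $\sigma$ has a symbol of arity at least two, or is infinite and has at least two unary symbols, then $(\sigma,k)$ is hard. For every other signature $\sigma$, the class $\exEP{k}_\sigma$ compiles to $\EP{k}_\sigma$ with polynomial size.
\end{theorem}

\begin{proof}
The two hard cases follow from Theorems~\ref{thm:binary} and~\ref{thm:infinite}, respectively. In the remaining case all arities are at most one, so $\exEP{k}_\sigma=\exEP{1}_\sigma$ by Proposition~\ref{prop:monadic}. Moreover, $\sigma$ is finite or has at most one non-propositional symbol. Theorem~\ref{thm:main1} then provides a polynomial-size compilation into $\EP{1}_\sigma\subseteq\EP{k}_\sigma$.
\end{proof}

\section{Lower bounds}

We first show that a small monotone circuit cannot tell the graphs $K_c$ from their complements. We then write down a short sentence that can, and transfer it to the two kinds of signature.

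\subsection{Colourings and their complements}\label{sec:core}

\begin{theorem}\label{thm:circuit}
Let $t\geq2$ be an integer, $q=t^2$ and $n=q^2+1$. A monotone circuit that accepts $K_c$ and rejects $\overline{K_c}$ for every $c\colon[n]\to[q]$ has more than $2^{t-1}$ gates.
\end{theorem}

Throughout this subsection, $c\colon[n]\to[q]$ is uniformly random. A \emph{cluster graph} is a graph on $[n]$ all of whose components are cliques. Its \emph{rank} is $n$ minus the number of components, isolated vertices included. We have $T\subseteq K_c$ exactly when $c$ is constant on each component of $T$. Thus
\begin{equation}\label{eq:prob}
\Pr[T\subseteq K_c]=q^{-r}\qquad\text{for every cluster graph $T$ of rank $r$.}
\end{equation}
A \emph{small graph} is a cluster graph of rank less than $t$. In a small graph, a component with $s+1$ vertices contributes $s$ to the rank and has $s(s+1)/2\leq st/2$ edges. Summing over components,
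\begin{equation}\label{eq:edges}
|H|<t^2/2=q/2\qquad\text{for every small graph $H$.}
\end{equation}

For a family $\cF$ of small graphs, let $\cF^*$ be the family of all small graphs that meet every member of $\cF$. Say that $c$ is \emph{bad for $\cF$} if $K_c$ meets every member of $\cF$ but contains no member of $\cF^*$.

\begin{lemma}\label{lem:switch}
For every family $\cF$ of small graphs, $\Pr[c\text{ is bad for }\cF]\leq2^{-t}$.
\end{lemma}

\begin{proof}
For $r=0,\ldots,t$ we construct a family $\cT_r$ of at most $(q/2)^r$ cluster graphs of rank $r$, such that $K_c$ contains a member of $\cT_r$ whenever $c$ is bad. Let $\cT_0$ consist of the empty graph.

Suppose that $r<t$. Each $T\in\cT_r\setminus\cF^*$ is small, so we can choose $H_T\in\cF$ that does not meet $T$. Every edge $e\in H_T$ joins two different cliques of $T$, and merging them gives a cluster graph $T+e$ of rank $r+1$. Let $\cT_{r+1}$ consist of all these graphs $T+e$. By~\eqref{eq:edges}, there are at most $(q/2)^{r+1}$ of them.

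If $c$ is bad, take $T\in\cT_r$ with $T\subseteq K_c$. Badness implies that $T\notin\cF^*$ and that $K_c$ contains an edge $e\in H_T$. The two cliques joined by $e$ then have the same colour, so $T+e\subseteq K_c$, as required.

By~\eqref{eq:prob} and a union bound over $\cT_t$, the probability that $c$ is bad is at most $(q/2)^tq^{-t}=2^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Suppose that there is such a circuit with at most $2^{t-1}$ gates. We attach to each gate $g$ two families $\cD_g$ and $\cC_g$ of small graphs, to be thought of as a DNF and a CNF approximating $g$. With $h$ ranging over the predecessors of $g$, put
\[
\begin{array}{lll}
\cD_g=\{\{e\}\}, & \cC_g=\{\{e\}\} & \text{if $g$ is an input gate labelled $e$,}\\[3pt]
\cD_g=\bigcup_h\cD_h, & \cC_g=\cD_g^* & \text{if $g$ is an $\lor$-gate,}\\[3pt]
\cC_g=\bigcup_h\cC_h, & \cD_g=\cC_g^* & \text{if $g$ is an $\land$-gate.}
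\end{array}
\]
In all three cases, every member of $\cD_g$ meets every member of $\cC_g$.

Call $c$ \emph{good} if it is not bad for $\cD_g$ at any $\lor$-gate $g$, and not bad for $\cC_g$ at any $\land$-gate $g$. By Lemma~\ref{lem:switch}, $c$ is good with probability at least $1/2$. We show by induction on $g$ that, for good $c$:
\begin{enumerate}
\item[(a)] if $g$ accepts $K_c$, then $K_c$ contains a member of $\cD_g$;
\item[(b)] if $g$ rejects $\overline{K_c}$, then $K_c$ contains a member of $\cC_g$.
\end{enumerate}
At an input gate labelled $e$, both hypotheses say that $e\in K_c$, and so do both conclusions.

Let $g$ be an $\lor$-gate. If $g$ accepts $K_c$, then so does some predecessor, and (a) follows. If $g$ rejects $\overline{K_c}$, then so does every predecessor $h$. Hence $K_c$ contains a member of $\cC_h$, and thus meets every member of $\cD_h$. This holds for all $h$, so $K_c$ meets every member of $\cD_g$. As $c$ is good, $K_c$ contains a member of $\cD_g^*=\cC_g$, which proves (b). For an $\land$-gate, exchange the roles of (a) and (b), and of $\cD$ and $\cC$.

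Now let $g$ be the output gate. Applying (a) to one good colouring shows that $\cD_g$ is non-empty; fix $H\in\cD_g$. By (b), $K_c$ meets $H$ for every good $c$. But each edge lies in $K_c$ with probability $1/q$, so~\eqref{eq:edges} gives
\[
\tfrac12\leq\Pr[c\text{ is good}]\leq\Pr[K_c\text{ meets }H]\leq|H|/q<\tfrac12,
\]
a contradiction.
\end{proof}

\subsection{The hard sentences}

The next definition lists what we need from a signature: names for two bits, and a way to query the edges of a graph.

\begin{definition}\label{def:encode}
Let $k\in\{1,2\}$. A signature $\sigma$ \emph{encodes graphs with $k$ variables} if for every $n\geq2$ there are
\begin{itemize}
\item existential-positive $\sigma$-formulas $\mathrm{bit}_0(x)$ and $\mathrm{bit}_1(x)$, and existential-positive $\sigma$-sentences $\mathrm{edge}_{ij}$ for $1\leq i<j\leq n$, all of size $O(n)$ and using only the first $k$ of the variables $x,y$, and
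\item a $\sigma$-structure $\rela_G$ with universe $\{0,\ldots,n\}$ for every graph $G$ on $[n]$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(E1)] In $\rela_G$, the formula $\mathrm{bit}_b$ defines $\{b\}$, and $\mathrm{edge}_{ij}$ is true if and only if $\{i,j\}\in G$.
\item[(E2)] For each $R\in\sigma$ and each tuple $\bar a$, the truth of $R(\bar a)$ in $\rela_G$ either does not depend on $G$, or is equivalent to $e\in G$ for one fixed pair $e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hard}
If $\sigma$ encodes graphs with $k$ variables, then $(\sigma,k)$ is hard.
\end{lemma}

\begin{proof}
Let $t\geq2$ be a power of two. Put $q=t^2=2^d$ and $n=q^2+1$, and identify the $q$ colours with $\{0,1\}^d$. Using new variables $z_{ir}$, define
\[
\phi_t=\exists (z_{ir})_{i\in[n],\,r\in[d]}\ \bigwedge_{1\leq i<j\leq n}\Bigl(\mathrm{edge}_{ij}\ \lor\bigvee_{r\in[d]}\ \bigvee_{b\in\{0,1\}}\bigl(\mathrm{bit}_b(z_{ir})\land\mathrm{bit}_{1-b}(z_{jr})\bigr)\Bigr).
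\]
This sentence has size $O(n^3d)=O(t^{12}\log t)$.

\emph{Membership in $\exEP{k}_\sigma$.}
Regard $\mathrm{bit}_0,\mathrm{bit}_1$ for a moment as unary symbols, and the $\mathrm{edge}_{ij}$ as propositional symbols. Proposition~\ref{prop:monadic} gives an existential-positive sentence that is equivalent to $\phi_t$ and whose only variable is $x$. Now substitute the actual formulas for these symbols in both sentences. Equivalence is preserved, because in any $\sigma$-structure the formulas define an interpretation of the symbols. The second sentence becomes a member of $\EP{k}_\sigma$.

\emph{The meaning of $\phi_t$.}
By (E1), $\rela_G\models\phi_t$ if and only if $K_{c'}\subseteq G$ for some $c'\colon[n]\to\{0,1\}^d$. Indeed, given $c'$, assign the $r$th bit of $c'(i)$ to $z_{ir}$. Conversely, given a satisfying assignment, let the $r$th bit of $c'(i)$ be $1$ exactly when $z_{ir}$ has value $1$; non-adjacent vertices then get different colours.

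So $\phi_t$ is true in $\rela_G$ for $G=K_c$. It is false for $G=\overline{K_c}$: since $n>q^2$, for every $c'$ there are two vertices with the same pair of colours under $c$ and $c'$, and hence $K_{c'}$ meets $K_c$.

\emph{From a sentence to a circuit.}
Let $\psi\in\PFO{\ell}_\sigma$ be equivalent to $\phi_t$. For each subformula $\theta$ of $\psi$, and each assignment of elements of $\{0,\ldots,n\}$ to the variables of $\psi$, we create a gate that accepts $G$ exactly when $\theta$ holds in $\rela_G$ under that assignment. An equality yields a constant, and by (E2) any other atom yields a constant or an input gate. The connectives $\land,\lor$ yield gates of the same kind. The quantifiers $\forall,\exists$ yield an $\land$-gate and an $\lor$-gate, respectively, over the $n+1$ values of the quantified variable. A gate for $\psi$ itself is the output.

The circuit has at most $\|\psi\|(n+1)^\ell$ gates, accepts every $K_c$, and rejects every $\overline{K_c}$. By Theorem~\ref{thm:circuit}, once $t$ is large enough in terms of $\ell$,
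\[
\|\psi\|>\frac{2^{t-1}}{(t^4+2)^\ell}\geq2^{t/2}.
\]

\emph{Choice of $t$.}
Given a large $N$, let $t$ be the power of two with $2N^{1/13}\leq t<4N^{1/13}$. Then $\|\phi_t\|=O(N^{12/13}\log N)$, which is at most $N$. Prefixing vacuous existential quantifiers to $\phi_t$ gives an equivalent sentence in $\exEP{k}_\sigma$ of size exactly $N$. Every compilation to $\PFO{\ell}_\sigma$ maps it to a sentence of size at least $2^{t/2}\geq2^{N^{1/13}}$.
\end{proof}

\subsection{Infinite signatures with two non-propositional symbols}

\begin{theorem}\label{thm:infinite}
The pair $(\sigma,1)$ is hard whenever $\sigma$ is infinite and has at least two non-propositional symbols.
\end{theorem}

\begin{proof}
Choose pairwise distinct symbols $S_0$, $S_1$ and $P_{ij}$ ($1\leq i<j\leq n$) from $\sigma$, with $S_0$ and $S_1$ non-propositional. Put
\[
\mathrm{bit}_b(x)=S_b(x,\ldots,x),\qquad \mathrm{edge}_{ij}=\exists x\,P_{ij}(x,\ldots,x),
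\]
where a propositional $P_{ij}$ has an empty argument list. Let the true facts of $\rela_G$ be $S_0(0,\ldots,0)$, $S_1(1,\ldots,1)$, and $P_{ij}(0,\ldots,0)$ for each $\{i,j\}\in G$. Then (E1) and (E2) hold, and Lemma~\ref{lem:hard} applies with $k=1$.
\end{proof}

\subsection{Signatures with a symbol of arity at least two}

\begin{theorem}\label{thm:binary}
The pair $(\sigma,2)$ is hard whenever $\sigma$ has a symbol of arity at least two.
\end{theorem}

\begin{proof}
Let $R$ be such a symbol, and write $E(u,v)$ for $R(u,v,\ldots,v)$. Let the true facts of $\rela_G$ be
\[
E(i-1,i)\quad\text{for } i\in[n],\qquad\qquad E(i-1,j)\quad\text{for }\{i,j\}\in G\text{ with }i<j.
\]
Thus $\rela_G$ is the directed path $0\to1\to\cdots\to n$, with one forward shortcut for each edge of $G$. Different edges give different shortcuts, and no shortcut is an arc of the path. So (E2) holds.

For a formula $\theta(x)$, let $\theta(y)$ be the result of exchanging $x$ and $y$ throughout. Let $\alpha_0(x)$ and $\beta_0(x)$ both be $x=x$, and put
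\[
\alpha_{m+1}(x)=\exists y\,\bigl(E(y,x)\land\alpha_m(y)\bigr),\qquad
\beta_{m+1}(x)=\exists y\,\bigl(E(x,y)\land\beta_m(y)\bigr).
\]
These formulas say that a directed walk with the indicated number of arcs ends, respectively starts, at $x$. All arcs of $\rela_G$ point forward and the whole path is present. Hence $\alpha_m$ holds at $a$ if and only if $a\geq m$, and $\beta_m$ holds at $a$ if and only if $a\leq n-m$. For $0\leq m\leq n$, the formula $\lambda_m(x)=\alpha_m(x)\land\beta_{n-m}(x)$ therefore defines $\{m\}$, whatever $G$ is. It follows that
\[
\mathrm{bit}_b(x)=\lambda_b(x),\qquad
\mathrm{edge}_{ij}=\exists x\,\exists y\,\bigl(\lambda_{i-1}(x)\land\lambda_j(y)\land E(x,y)\bigr)
\]
satisfy (E1). These formulas have size $O(n)$ and use only $x$ and $y$, so Lemma~\ref{lem:hard} applies with $k=2$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}.

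\section{The role of monotone complexity}

One may ask whether a further simplification could avoid monotone lower bounds altogether. The following observation, which was not used above, shows that the classification itself contains such a bound.

Let $\sigma$ consist of two unary symbols $S_0,S_1$ and infinitely many propositional symbols, and let $\phi$ be an existential-positive $\sigma$-sentence. For each of the $15$ non-empty families $W$ of subsets of $\{S_0,S_1\}$, consider the structure with universe $W$ in which $S_b(w)$ holds exactly when $S_b\in w$. The truth value of $\phi$ in this structure is a monotone Boolean function $f_W$ of the propositional symbols. It is computed by a nondeterministic Boolean formula of size $O(\|\phi\|)$, which guesses two bits for each quantifier. Since homomorphisms preserve existential-positive sentences, $\phi$ is equivalent to
\[
\bigvee_W\Bigl(f_W\land\bigwedge_{w\in W}\exists x\bigwedge_{S\in w}S(x)\Bigr).
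\]
So short monotone formulas for all the $f_W$ would give a short equivalent of $\phi$ in $\EP{1}_\sigma$. Any proof of Theorem~\ref{thm:main1} therefore yields an exponential lower bound on monotone formula size for functions with short nondeterministic formulas. In the present proof, that part of the work is done in Section~\ref{sec:core}.

\begin{thebibliography}{99}

\bibitem{AB} N.~Alon and R.~B. Boppana. The monotone circuit complexity of Boolean functions. \emph{Combinatorica} 7(1):1--22, 1987.

\bibitem{BU} C.~Berg and S.~Ulfberg. Symmetric approximation arguments for monotone lower bounds without sunflowers. \emph{Computational Complexity} 8:1--20, 1999.

\bibitem{BC} C.~Berkholz and H.~Chen. Compiling existential-positive queries to bounded-variable fragments. In \emph{PODS}, 2019. arXiv:2611.26869.

\bibitem{BovaChen} S.~Bova and H.~Chen. The complexity of width minimization for existential positive queries. In \emph{ICDT}, 2014.

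\bibitem{Chen} H.~Chen. On the complexity of existential positive queries. \emph{ACM Transactions on Computational Logic} 15(1), 2014. arXiv:1206.3902.

\bibitem{GKKPSZ} G.~Gottlob, S.~Kikot, R.~Kontchakov, V.~Podolskii, T.~Schwentick and M.~Zakharyaschev. The price of query rewriting in ontology-based data access. \emph{Artificial Intelligence} 213:42--59, 2014.

\bibitem{Haken} A.~Haken. Counting bottlenecks to show monotone $\mathrm{P}\neq\mathrm{NP}$. In \emph{FOCS}, 1995.

\bibitem{HP} P.~Hrube\v{s} and P.~Pudl\'ak. Random formulas, monotone circuits, and interpolation. In \emph{FOCS}, 2017. ECCC TR17-042.

\bibitem{Jerabek} E.~Je\v{r}\'abek. A simplified lower bound for implicational logic. arXiv:2303.15090, 2023.

\bibitem{Jukna99} S.~Jukna. Combinatorics of monotone computations. \emph{Combinatorica} 19(1):65--85, 1999.

\bibitem{JuknaBook} S.~Jukna. \emph{Boolean Function Complexity: Advances and Frontiers}. Springer, 2012.

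\bibitem{Razborov} A.~A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Doklady Akademii Nauk SSSR} 281(4):798--801, 1985.

\bibitem{UN} Y.~Uezato and Y.~Nakamura. An exponential succinctness gap between three-variable logic and the calculus of relations. arXiv:2609.26778, 2026.

\bibitem{Vardi} M.~Y. Vardi. On the complexity of bounded-variable queries. In \emph{PODS}, 1995.

\bibitem{VS} H.~Vinall-Smeeth. From quantifier depth to quantifier number: separating structures with $k$ variables. arXiv:2311.15885, 2023.

\end{thebibliography}

\end{document}
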